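\documentclass[10pt,a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\jj}{\mathbf j}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity of $p$-harmonic functions on spacetimes]{On the regularity of $p$-harmonic functions on spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $p$-d'Alembertian, $p<1$, is the elliptic operator of Lorentzian optimal transport. Its variational solutions are studied in all dimensions and without curvature assumptions. It is shown that a maximizer of the $p$-energy is smooth with timelike gradient away from the closure of the light segments along which it fails to increase. This singular set has no compact component, and it is negligible for $p\le 0$. As an application, any two compact spacelike Cauchy hypersurfaces, one in the future of the other, are shown to be joined by a unique smooth $p$-harmonic temporal function.
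\end{abstract}
\maketitle

\section{Introduction}

Optimal transport has provided Lorentzian geometry with a synthetic description of timelike Ricci bounds \cite{mccann,MS,CM}, and it has also provided an elliptic operator. For $p<1$ the \emph{$p$-d'Alembertian}
$$\Box_pu=-\Div\big(\|du\|^{p-2}\nabla u\big),$$
which appears in \cite{MS}, is elliptic at every function with timelike gradient. It satisfies a comparison theorem \cite{octet}, and it has led to an elliptic proof of the Lorentzian splitting theorems \cite{quintet}. In these applications $u$ is a distance function or a Busemann function. To use the operator as one uses the Laplacian, one has to solve $\Box_pu=0$ and to know that the solutions are regular. This is the subject of the present article.

The starting point is the work of Kell and Suhr \cite{KS} on the dual problem of Lorentzian optimal transport. The infinitesimal form of the dual constraint is $\|du\|\ge1$. The $p$-energy $\int\|du\|^p/p$ is a soft version of this constraint, which corresponds to $p=-\infty$. The relation is the same as that between the $p$-Laplacian and Monge's problem in the work of Evans and Gangbo \cite{EG}. Kell and Suhr identified the lightcones as the obstruction both to the existence and to the Lipschitz continuity of dual solutions. The $p$-energy meets the same difficulty. Its competitors are merely monotone along timelike curves and may jump, and ellipticity degenerates as $du$ approaches the lightcone.

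The main result, Theorem \ref{thm1}, shows that light rays are the only source of singularities. A maximizer of the $p$-energy is smooth, with timelike gradient, outside the closure of the null segments along which it fails to increase. This closure has no compact component. The theorem plays the role for $\Box_p$ which the regularity theorems of Bartnik and Simon \cite{BS} and of Bartnik \cite{bartnik} play for maximal hypersurfaces. Its quantitative part is the interior gradient bound of Theorem \ref{thm2}.

The closest earlier work is that of Ohanyan \cite{ohanyan}. He proves that a weak solution is smooth if it is already known to be locally Lipschitz with locally uniformly timelike gradient. He also reports that these two properties have been verified for energy optimizers on suitable domains of Minkowski space. Here they are derived on arbitrary spacetimes, for every $p<1$. In the same paper it is stated as an expectation that $p$-harmonic temporal functions can be found variationally between two Cauchy hypersurfaces. Theorem \ref{thm3} confirms this. By Corollary \ref{cor2} these functions are smooth dual solutions of a transport problem with congestion.

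The proofs double the variables and use a reflection coupling. This method is due to Ishii and Lions \cite{IL}; see \cite{AC} for its use on Riemannian manifolds. In its usual form it needs bounded ellipticity ratios, which are not available here. The new ingredient is a choice of comparison functions adapted to the lightcone. For these functions the gain from the reflection and the errors, including those caused by curvature, scale in the same way under boosts.

Section \ref{results} fixes the setting and states the theorems. Section \ref{examples} shows by two examples that the singular set does occur. The proofs occupy Section \ref{proofs}.

\section{Results}\label{results}

Let $(M,g)$ be a smooth spacetime of dimension $n\ge2$ and signature $(+,-,\dots,-)$. A covector is \emph{future causal} if it is nonnegative on all future causal vectors, and \emph{future timelike} if it lies in the interior of this cone. A smooth function is \emph{temporal} if its differential is future timelike. Assume that $M$ carries a temporal function $\tau$. This is always true locally, and it is true globally if $M$ is globally hyperbolic. Fix a complete Riemannian metric $h$, with norm $|\cdot|$ and balls $B_R(x)$. For causal vectors and covectors write $\|\xi\|=\sqrt{g(\xi,\xi)}$. All causal curves are future directed.

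Fix $p<1$. For future causal $\xi$ put
$$\Phi(\xi)=\tfrac1p\|\xi\|^p\quad(p\ne0),\qquad \Phi(\xi)=\log\|\xi\|\quad(p=0),$$
with the value $-\infty$ if $\|\xi\|=0$ and $p\le0$. The function $\Phi$ is concave. On the timelike cone it is strictly concave, with derivative $\jj(\xi)=\|\xi\|^{p-2}\xi^\sharp$.

Let $\Omega\subset M$ be open. A function $u\colon\Omega\to\R$ is \emph{causal} if it is nondecreasing along timelike curves in $\Omega$. Such a function is locally bounded and almost everywhere differentiable, see \cite{minguzzi}. Its distributional derivative is a measure $Du=du\,\mathrm{vol}+D^su$. Both the absolutely continuous part and the singular part take future causal values.

\begin{definition}
A causal function $u$ on $\Omega$ is a \emph{maximizer} if $\Phi(du)\in L^1_{\rm loc}(\Omega)$ and
$$\int_\K\Phi(d\tilde u)\le\int_\K\Phi(du)$$
for every compact $\K\subset\Omega$ and every causal function $\tilde u$ which agrees with $u$ outside $\K$.
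\end{definition}

\begin{definition}
A nonconstant causal curve in $\Omega$ is \emph{flat} for $u$ if it is a uniform limit of timelike curves $c_j\colon[0,1]\to\Omega$ with $u(c_j(1))-u(c_j(0))\to0$. A flat null geodesic is called a \emph{light segment}. The closure in $\Omega$ of the union of all light segments is denoted by $S(u)$.
\end{definition}

If $u$ is continuous, a light segment is just a null geodesic segment on which $u$ is constant.

\begin{theorem}[Regularity of maximizers]\label{thm1}
Let $u$ be a maximizer on $\Omega$.
\begin{enumerate}[(i)]
\item On $\Omega\setminus S(u)$ the function $u$ is smooth and temporal, and $\Box_pu=0$. At no point of $S(u)$ is $u$ differentiable with timelike differential.
\item No connected component of $S(u)$ is compact.
\item If $p\le0$, then $S(u)$ has measure zero.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor1}
A maximizer which is continuous and strictly increasing along causal curves is a smooth temporal function.
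\end{cor}

\begin{proof}
Such a function has no light segments.
\end{proof}

The upper gradient bound behind Theorem \ref{thm1} is quantitative and invariant under scaling.

\begin{theorem}[Interior gradient bound]\label{thm2}
For every compact $\K\subset M$ and every $H\ge1$ there are $R_0,C>0$ with the following property. Let $x_0\in\K$, $R\le R_0$ and $\lambda>0$. Let $u$ be a maximizer on $B_R(x_0)$ such that $u-\lambda\tau$ is causal and the oscillation of $u$ is at most $H\lambda R$. Then on $B_{R/16}(x_0)$ the function $u$ is a smooth temporal solution of $\Box_pu=0$, and $|du|\le C\lambda$.
\end{theorem}

\begin{theorem}[Existence of $p$-harmonic temporal functions]\label{thm3}
Let $\Sigma_0$ and $\Sigma_1\subset I^+(\Sigma_0)$ be compact smooth spacelike Cauchy hypersurfaces, and let $N=J^+(\Sigma_0)\cap J^-(\Sigma_1)$. For every $p<1$ there is exactly one temporal function $u\in C^\infty(N)$ with
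$$\Box_pu=0,\qquad u|_{\Sigma_0}=0,\qquad u|_{\Sigma_1}=1 .$$
\end{theorem}

Call an integrable causal vector field $X$ on $N$ a \emph{unit flow} if it is future directed and $\int_Nd\eta(X)=\eta|_{\Sigma_1}-\eta|_{\Sigma_0}$ for every smooth $\eta$ which is constant on $\Sigma_0$ and on $\Sigma_1$. The total proper time of the flow is $\int\|X\|$. Replacing $\|X\|$ by $\|X\|^q$ with $0<q<1$ penalizes congestion.

\begin{cor}[Smooth dual solutions]\label{cor2}
Let $0<q<1$, let $p=q/(q-1)$, and let $u$ be given by Theorem \ref{thm3}. Then
$$\max\Big\{\int_N\|X\|^q\;\Big|\;X\text{ is a unit flow}\Big\}=\Big(\int_N\|du\|^p\Big)^{1-q}.$$
The optimal flow is unique, smooth and timelike.
\end{cor}

\begin{proof}
One has $\|X\|\,\|du\|\le du(X)$ and $\int du(X)=1$. H\"older's inequality gives
$$\int\|X\|^q\le\Big(\int\|X\|\,\|du\|\Big)^q\Big(\int\|du\|^p\Big)^{1-q}\le\Big(\int\|du\|^p\Big)^{1-q}.$$
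Equality holds exactly for $X=\jj(du)/\int\|du\|^p$. This is a unit flow because $\Div\jj(du)=0$.
\end{proof}

\begin{remark}
For maximal hypersurfaces, singular light segments extend to the boundary at both ends \cite{BS,bartnik}. Theorem \ref{thm1}(ii) is weaker, and no claim is made about the extension of an individual light segment. Nonconstant boundary values are not treated in Theorem \ref{thm3}.
\end{remark}

\section{Two Examples}\label{examples}

Both examples live on $\R^2$ with $g=dU\,dV$, where $U$ and $V$ increase to the future.

\subsection{An example with a singular light ray}

Put $\gamma=\frac{2-p}{4}$ and $\alpha=\frac{\gamma}{1-p}$. For $c\ge0$ define
$$u_c=c+V^\alpha e^U\ \ (V>0),\qquad u_c=0\ \ (V=0),\qquad u_c=-c-|V|^\alpha e^{-U}\ \ (V<0).$$

\begin{prop}
The function $u_c$ is a maximizer, and $S(u_c)=\{V=0\}$.
\end{prop}

\begin{proof}
The function $u_c$ is causal, and the claim on $S(u_c)$ is immediate. By the symmetry $(U,V,u)\mapsto(-U,-V,-u)$ it suffices to compare energies on $\{V>0\}$. There $\jj=\jj(du_c)$ is a positive constant multiple of
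$$e^{-(1-p)U}\big(\alpha V^{\gamma-1}\partial_U+V^\gamma\partial_V\big).$$
This field is divergence free. Both $\jj$ and $\Phi(du_c)$ are locally integrable up to $V=0$.

The flow lines $Ve^{-U/\alpha}=\mathrm{const}$ are timelike and leave every compact set at both ends. Let $\tilde u$ be a competitor. Along a long piece of a flow line, the integral of $d\tilde u$ is at most the increment of $\tilde u$, which equals the increment of $u_c$. Fubini's theorem gives $\int(d\tilde u-du_c)(\jj)\le0$. By concavity $\Phi(d\tilde u)-\Phi(du_c)\le(d\tilde u-du_c)(\jj)$.
\end{proof}

Thus maximizers can be discontinuous for every $p<1$. For $c=0$ and $p<2/3$ the example is continuous but not Lipschitz.

\subsection{An example with a large singular set}

Let $0<p<1$ and $u=f(V)$, where $f$ is continuous and nondecreasing. If $\tilde u$ is causal and agrees with $u$ outside a compact set, then $f(V-\e)\le\tilde u(U,V)\le f(V+\e)$ for all $\e>0$. So $u$ is its own only competitor. It is therefore a maximizer, and $S(u)=\R^2$. Hence the restriction $p\le 0$ in Theorem \ref{thm1}(iii) cannot be dropped.

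\section{Proofs}\label{proofs}

The notation $a\lesssim b$ means $a\le Cb$, and $a\approx b$ means $a\lesssim b\lesssim a$. Unless stated otherwise, $C$ depends only on $p$ and on $g,h,\tau$ near a fixed compact set.

\subsection{Test functions}

For a causal function $u$ let $u_-(x)$ be the supremum of $u$ over the chronological past of $x$ in $\Omega$. Let $u_+(x)$ be the infimum over the chronological future. Then $u_-\le u\le u_+$, the function $u_-$ is lower semicontinuous, and $u_+$ is upper semicontinuous. Moreover
\begin{equation}\label{mono}
u_+(x)\le u_-(y)\quad\text{if a causal curve of positive length in $\Omega$ joins $x$ to $y$.}
\end{equation}

For a future timelike covector $\xi$ put $\nu=\xi^\sharp/\|\xi\|$ and
$$A(\xi)=(2-p)\,\nu\otimes\nu-g^{-1}.$$
This form is positive definite, and $\Box_p\psi=\|d\psi\|^{p-2}A(d\psi)\cdot\nabla^2\psi$. It defines dual Euclidean norms on covectors and on vectors, both written $|\cdot|_\xi$. For vectors one has $|X|_\xi^2\approx2g(\nu,X)^2-g(X,X)$. A basis $(E_i)$ is $\xi$-orthonormal if and only if $\sum E_i\otimes E_i=A(\xi)$.

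\begin{lemma}\label{visc}
Let $u$ be a maximizer, and let $\psi$ be smooth and temporal near $x$. If $u_+-\psi$ has a local maximum at $x$, then $\Box_p\psi(x)\ge0$. If $u_--\psi$ has a local minimum at $x$, then $\Box_p\psi(x)\le0$.
\end{lemma}

\begin{proof}
Suppose that the first claim fails. After adding $\dist(\cdot,x)^4$ and a constant to $\psi$, there is a small ball $B$ around $x$ with the following properties: $\Box_p\psi<0$ on $B$, $u<\psi$ near $\partial B$, and $u_+(x)>\psi(x)$.

The function $f=\max(u-\psi,0)$ has compact support in $B$, and it is positive on an open subset of $I^+(x)$. The function $\tilde u=u-f=\min(u,\psi)$, extended by $u$, is a competitor. Since $f+\psi=\max(u,\psi)$ is causal, $D^sf$ is future causal. With $\jj=\jj(d\psi)$, concavity gives
$$\int_B\big(\Phi(du)-\Phi(d\tilde u)\big)\le\int_Bdf(\jj)\le\int_BDf(\jj)=\int_Bf\,\Box_p\psi<0 .$$
This contradicts maximality. The second claim follows by reversing the time orientation and the sign of $u$.
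\end{proof}

For a function $W$ on $M\times M$ let $\Hess W(X,Y)$ be the second derivative of $s\mapsto W(\exp_xsX,\exp_ysY)$ at $s=0$.

\begin{lemma}\label{two}
Let $u$ be a maximizer and let $W$ be smooth near $(x,y)$. Assume that $u_-(y')-u_+(x')-W(x',y')$ has a local minimum at $(x,y)$. Put $\xi_x=-d_xW$ and $\xi_y=d_yW$.
\begin{enumerate}[(i)]
\item If $u-\tau$ is causal, then $\xi_y-d\tau$ is future causal.
\item If $\xi_y$ is future timelike and $(Y_i)$ is $\xi_y$-orthonormal, then $\sum\Hess W(0,Y_i)\le0$.
\item Let $\xi_x$ and $\xi_y$ be future timelike. If $(X_i)$ is $\xi_x$-orthonormal and $(Y_i)$ is a positive multiple of a $\xi_y$-orthonormal basis, then $\sum\Hess W(X_i,Y_i)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a constant, $W(x,\cdot)$ touches $u_-$ from below at $y$. Differentiating along past directed timelike curves gives (i), and Lemma \ref{visc} gives (ii).

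For (iii) apply the theorem on sums \cite[Theorem 3.2]{CIL} in normal coordinates at $x$ and $y$. For every $\e>0$ it yields quadratic forms $\mathcal X,\mathcal Y$ such that $(\xi_x,\mathcal X)$ is a limit of second order superjets of $u_+$, $(\xi_y,\mathcal Y)$ is a limit of second order subjets of $u_-$, and
$$\mathcal X(X,X)-\mathcal Y(Y,Y)\le-\Hess W(X,Y)+\e(|X|^2+|Y|^2).$$
Being timelike is an open condition. Hence Lemma \ref{visc} gives $A(\xi_x)\cdot\mathcal X\ge0\ge A(\xi_y)\cdot\mathcal Y$. Sum over $i$ and let $\e\to0$.
\end{proof}

Define the \emph{tilt} and the \emph{slope} of a future timelike covector by
$$v(\xi)=|\xi|/\|\xi\|,\qquad a(\xi)=\|\xi\|^2/|\xi| .$$
Thus $\|\xi\|=av$, $|\xi|=av^2$ and $v\gtrsim1$. The slope is comparable to the minimum of $\xi$ on the future causal $h$-unit vectors.

\begin{lemma}\label{boost}
Let $\xi$ be future timelike and $v=v(\xi)$.
\begin{enumerate}[(i)]
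\item For vectors and for covectors one has $v^{-1}|X|\lesssim|X|_\xi\lesssim v|X|$. Further $|g(X,Y)|\lesssim|X|_\xi|Y|_\xi$ and $|X\wedge Y|\lesssim v|X|_\xi|Y|_\xi$.
\item Let $\eta$ be future timelike with $|\xi-\eta|\le\e\min\{a(\xi),a(\eta)\}$ and $\e\le\e_1$. Then $|\cdot|_\xi\approx|\cdot|_\eta$. For every covector $\theta\neq0$ there is a linear map $\mathsf R$ which takes $\xi$-orthonormal bases to positive multiples of $\eta$-orthonormal bases and satisfies
$$\theta\circ\mathsf R=\theta,\qquad|\mathsf RX-X|_\xi\lesssim\e|X|_\xi .$$
Here the constants also depend on $\e_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A Lorentz frame adapted to $\nu$ arises from an $h$-bounded one by a boost. Its singular values are comparable to $v,1,\dots,1,v^{-1}$. The induced map on $\Lambda^2$ therefore has norm $\lesssim v$.

(ii) By (i), $|\xi-\eta|_\xi\lesssim\e\|\xi\|$ and $|\xi-\eta|_\eta\lesssim\e\|\eta\|$. Hence $\|\xi\|\,\|\eta\|\le g(\xi,\eta)\lesssim\min\{\|\xi\|^2,\|\eta\|^2\}$. After a Lorentz transformation and a scaling, the pair $(\xi,\eta)$ thus lies in a fixed compact set of pairs of timelike covectors. In coordinates with $A(\xi)=I$ it follows that $A(\eta)\approx I$ and $A(\eta)=I+O(\e)$.

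Let $\mathsf R_0$ be the positive multiple of $A(\eta)^{1/2}$ for which $\theta\circ\mathsf R_0$ and $\theta$ have the same length. Then $\mathsf R_0=I+O(\e)$. Take $\mathsf R=\mathsf R_0\mathsf O$, where $\mathsf O$ is the smallest rotation with $\theta\circ\mathsf R_0\circ\mathsf O=\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

This subsection establishes a lower bound for the slope. The theorem then follows from Theorem \ref{thm2}, which is proved independently in Section \ref{upper}.

Every flat curve lies in $S(u)$. Indeed, subarcs of flat curves are flat. A short subarc is either a light segment, or its endpoints are chronologically related in a small convex neighborhood. In the second case $u$ is constant on the open diamond between the endpoints, and this diamond contains light segments.

For a causal curve from $x$ to $y$ write $t=\tau(y)-\tau(x)$, and write $\ell$ for its Lorentzian length. In a compact set its $h$-length is $\lesssim t$. So the causal curves in a compact set form a compact family, on which $\ell$ is upper semicontinuous. The following observation will be used twice.
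\begin{itemize}
\item[$(*)$] Consider curves of positive length in a compact subset of $\Omega$, with $t$ bounded away from zero and $u_-(y)-u_+(x)\to0$. Then a subsequence converges to a flat curve.
\end{itemize}
To see this, deform the curves to timelike ones and shorten them slightly at both ends.

\begin{lemma}\label{alt}
For every compact $\K\subset M$ there are $C_0,\e_0>0$, valid also for all compact subsets of $\K$, with the following property. Let $u$ be causal near $\K$ and a maximizer in the interior of $\K$. Let $\varphi\ge0$ be smooth, $\lambda>0$, $K\ge1$, $T\in(0,\infty]$ and $\vartheta(t)=(e^{Kt}-1)/K$. On the causal curves in $\K$ with $\ell>0$ and $t\le T$ consider
$$Z=u_-(y)-u_+(x)-\lambda\vartheta(t)+\lambda\varphi(x).$$
If $\inf Z<0$, there is such a curve with $Z\le\frac12\inf Z$ for which one of the following holds:
\begin{enumerate}[(a)]
\item it meets $\partial\K$, or $t=T$;
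\item $|d\varphi(x)|>\e_0$;
\item $K\le C_0\big(1+|\nabla^2\varphi(x)|+|d\varphi(x)|^2/t\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell_0$ be an upper bound for $\ell$. For $\delta>0$ the functional $Z-\delta\log(\ell/\ell_0)$ has a minimizer $c$. For small $\delta$ it satisfies $Z\le\frac12\inf Z$. By \eqref{mono}, $t$ is then bounded below independently of $\delta$. So one may assume $\delta\le\lambda\min\{t,t^2\}$.

Suppose that (a) and (b) fail. Then $c$ locally maximizes length, so it is a timelike geodesic. Parametrize it affinely on $[0,1]$, put $z=\dot c$, and identify the tangent spaces along $c$ by parallel transport. This changes $h$-norms by bounded factors, and $|z|\approx d\tau(z)\approx t$.

\emph{The test function.} For small $X\in T_xM$ and $Y\in T_yM$ put $J(s)=(1-s)X+sY$. Let $Q$ be the squared length of the curve $s\mapsto\exp_{c(s)}J(s)$, regarded as a function of its endpoints. With $D=Y-X$, the variation formulas give at $(x,y)$
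$$Q=g(z,z),\qquad dQ=2g(z,D),\qquad\Hess Q=2g(D,D)-2\int_0^1g(R(J,z)z,J)\,ds .$$
Lemma \ref{two} applies to $W=\lambda\vartheta(t)-\lambda\varphi(x)+\frac\delta2\log Q$. With $m=\lambda\vartheta'(t)\ge\lambda$ and $\mu=\delta/Q$,
$$\xi_y=\mu z^\flat+m\,d\tau_y,\qquad\xi_x=\mu z^\flat+m\,d\tau_x+\lambda\,d\varphi .$$
If $\e_0$ is small, both covectors are future timelike with slope $\gtrsim m$.

Write $\xi=\xi_y$ and $v=v(\xi)$. Since $\xi(z)=\delta+m\,d\tau(z)\lesssim mt$, one has $a(\xi)\approx m$. It follows that
$$\mu t\lesssim|\xi|\approx mv^2,\qquad|z|_\xi\lesssim\frac{\xi(z)}{\|\xi\|}\lesssim\frac tv .$$
By Lemma \ref{boost}(i), in fact $|z|_\xi\approx t/v$. Finally $|\xi_x-\xi_y|\lesssim m\e$, where $\e=t+|d\varphi|$ is bounded.

\emph{The coupling.} Let $(E_i)$ be $\xi_x$-orthonormal with $E_1$ a positive multiple of $z$. Apply Lemma \ref{boost}(ii) to $\xi_x,\xi_y$ and $\theta=z^\flat$. Put
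$$Y_i=\mathsf RE_i,\qquad X_1=\pm E_1,\qquad X_i=E_i\quad(i\ge2).$$
For a suitable choice of the sign,
$$|dt(X_1,Y_1)|=|d\tau_y(Y_1)\mp d\tau_x(E_1)|\ge d\tau_x(E_1)\gtrsim v .$$
Each $D_i=Y_i-X_i$ equals $(\mathsf R-I)E_i$, with $2E_1$ added in the case $X_i=-E_1$. The vectors $(\mathsf R-I)E_i$ are $g$-orthogonal to $z$ and have $\xi$-norm $\lesssim\e$. Therefore
$$g(D_i,D_i)\ge-C\e^2,\qquad|g(z,D_i)|\lesssim Qv/t .$$
By Lemma \ref{boost}(i) the curvature integrand is $\lesssim|z\wedge J|^2\lesssim t^2$, and $|\Hess t|\lesssim v^2$.

\emph{Conclusion.} One has
$$\Hess W=Km\,dt^2+m\Hess t-\lambda\nabla^2\varphi+\frac\mu2\Hess Q-\frac{\mu}{2Q}\,dQ^2 .$$
Lemma \ref{two}(iii) now gives
$$Kmv^2\lesssim mv^2+\lambda|\nabla^2\varphi|v^2+\mu(\e^2+t^2)+\delta v^2/t^2 .$$
Divide by $mv^2$ and use $\mu\lesssim mv^2/t$ and $\delta\le mt^2$. This is (c).
\end{proof}

\begin{lemma}\label{steep}
For $x_0\in\Omega$ there are $\kappa,R_1>0$ with the following property. If $R\le R_1$ and no flat curve in $\bar B_{2R}(x_0)$ has $t=\kappa R$, then $u-\lambda\tau$ is causal on $B_{R/2}(x_0)$ for some $\lambda>0$.
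\end{lemma}

\begin{proof}
Let $x_1\in B_{R/2}(x_0)$. Apply Lemma \ref{alt} with
$$\K=\bar B_{2R}(x_0),\qquad T=\kappa R,\qquad K=1/T,\qquad\varphi=2\kappa\dist(\cdot,x_1)^2/R .$$
Note that $t\le\vartheta(t)\le2t$ for $t\le T$. By $(*)$, the difference $u_-(y)-u_+(x)$ has a positive lower bound on the curves with $\ell>0$ and $t=T$. So there is $\lambda>0$, independent of $x_1$, such that $Z>0$ on these curves.

A curve with $Z<0$ satisfies $\varphi(x)\le2t$, that is, $\dist(x,x_1)^2\le tR/\kappa\le R^2$. For small $\kappa$ it therefore misses $\partial\K$. It also satisfies
$$|d\varphi|\le4\kappa,\qquad|\nabla^2\varphi|+|d\varphi|^2/t\lesssim\kappa/R .$$
Since $K=1/(\kappa R)$, none of (a), (b), (c) is possible for small $\kappa$ and $R_1\le1$. Hence $Z\ge0$. Taking $x=x_1$ gives $u(y)-u(x_1)\ge\lambda t$ along all short timelike curves starting at $x_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
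(i) If $x_0\notin S(u)$, the hypothesis of Lemma \ref{steep} holds for small $R$. It also holds for small $R$ if $u$ is differentiable at $x_0$ with timelike differential. Indeed, in that case $u$ increases by at least $c_0R-o(R)$, for some $c_0>0$, along every causal curve in $B_{3R}(x_0)$ with $t\geq\kappa R/2$.

In both cases Theorem \ref{thm2} applies, because $u$ is locally bounded. So $u$ is a smooth temporal solution near $x_0$. In particular no light segment passes near $x_0$, and $x_0\notin S(u)$.

(ii) Suppose that $S(u)$ has a compact component. A compact component of a locally compact Hausdorff space has a compact open neighborhood. So there is a compact $\K\subset\Omega$ whose interior meets $S(u)$ and whose boundary does not. The interior of $\K$ then contains a light segment, say with $t=t_*>0$.

Apply Lemma \ref{alt} with $\varphi=0$, $T=\infty$ and $K=C_0+1$. For every $\lambda>0$ one has $\inf Z\le-\lambda\vartheta(t_*)$. Hence there is a curve which meets $\partial\K$ and satisfies
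$$0\le u_-(y)-u_+(x)\le\lambda\big(\vartheta(t)-\tfrac12\vartheta(t_*)\big).$$
Let $\lambda\to0$. By $(*)$ some flat curve meets $\partial\K$, which is a contradiction.

(iii) For $p\le0$ the integrability of $\Phi(du)$ forces $du$ to be timelike almost everywhere. The claim follows from (i).
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}\label{upper}

Replace $g,h,\tau,u$ by $R^{-2}g$, $R^{-2}h$, $\tau/R$, $u/(\lambda R)$. This reduces the claim to $R=\lambda=1$. If $R_0$ is small, the ball $B_1=B_1(x_0)$ lies in a convex normal neighborhood with a smooth $g$-orthonormal frame $e_0,\dots,e_{n-1}$, where $e_0$ is future directed. All geometric bounds are uniform.

For $x,y\in B_1$ put $z=\exp_x^{-1}y$. Identify $T_yM$ with $T_xM$ by parallel transport, and $T_xM$ with $\R^n$ by the frame. From now on $|\cdot|$ is the Euclidean norm of $\R^n$, which is uniformly equivalent to $h$. For a constant $\sigma\ge0$ put
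$$\zeta=z-\sigma e_0,\quad r=|\zeta|,\quad t=\zeta^0,\quad Q=g(\zeta,\zeta)=2t^2-r^2,\quad\chi=1-\sqrt2\,t/r .$$
Thus $\chi\le1+\sqrt2$, and $\chi>0$ exactly when $\zeta$ is not future causal. The comparison functions are
$$W=-F-P(t)-\varphi(x),\qquad F=L\max(\chi,0)^k\,\omega(r).$$
Here $L>0$, the functions $P$ and $\varphi$ are smooth, and $F=0$ at $r=0$. The pair $(k,\omega)$ is of one of two types:
$$\text{(A)}\quad k=2\beta,\ \ \omega=r^\beta,\ \ 0<\beta\le\tfrac12;\qquad\qquad\text{(B)}\quad k=2,\ \ \omega=r-r^{9/8}.$$
A \emph{contact point} is a local minimum $(x,y)$ of $u_-(y)-u_+(x)-W$ with $\chi>0$, $\sigma\le3\chi r$ and $0<r\le r_0$. The radius $r_0$ is small and depends only on the geometry and on $p$. In all estimates below, the implied constants are independent of $L,\beta,\sigma,P$ and $\varphi$.

\subsubsection*{Derivatives of $F$}
Put
$$m=kF/r,\qquad\rho=m/(\chi r).$$
For small $r_0$ the number $\iota=r\omega'/(k\omega)$ lies in $[\frac14,\frac12]$, and $r^2|\omega''|\lesssim k\omega$. For $t>0$ one has $\chi=-Q/(r(r+\sqrt2t))$. Regard $F$ as a function of $(Q,t)$ and differentiate $\log F$. This gives $|Q|\lesssim\chi r^2$ and
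\begin{equation}\label{symbol}
|F_Q|\lesssim\rho,\quad|F_t|\lesssim m,\quad|F_{QQ}|\lesssim\frac{\rho}{\chi r^2},\quad|F_{Qt}|\lesssim\frac\rho r,\quad|F_{tt}|\lesssim\frac mr .
\end{equation}
For type (A) and $t>0$, more precisely, $F_{QQ}/F=-k(1-k)Q^{-2}+O(k|Q|^{-1}r^{-2})$. So there is $\chi_0>0$ with
\begin{equation}\label{concave}
-F_{QQ}\gtrsim\frac{\rho}{\chi r^2}\qquad\text{if }\beta\le\tfrac14\text{ and }\chi\le\chi_0 .
\end{equation}

Now regard $F$ as a function of $\zeta\in\R^n$, and let $e^0$ be the covector $X\mapsto X^0$. Then
$$-dF=\frac m\chi\big(\sqrt2\,e^0-b\,dr\big),\qquad b=1-(1-\iota)\chi\in[-0.82,\,1-\chi/2].$$
For a covector $\xi=(\xi_0,\vec\xi\,)$ put $s(\xi)=\xi_0-|\vec\xi\,|$. It is positive exactly on the future timelike cone, and there it is comparable to the slope.

One has $1-|b|\gtrsim\chi$, and $|dr(X)|\le\sqrt2$ for causal $X$ with $X^0=1$. Hence $s(-dF)\gtrsim m$. For small $\chi$ one has $b=1-O(\chi)$ and $(t+|\vec\zeta\,|)/r=\sqrt2-O(\chi)$, which gives the reverse bound. For $\chi$ bounded below the reverse bound is trivial. Thus
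\begin{equation}\label{model}
s(-dF)\approx m,\qquad|dF|\approx m/\chi .
\end{equation}

\subsubsection*{Derivatives of $t$ and $Q$}
At a contact point $|z|\le r+\sigma\lesssim r$. Let $D=Y-X$ and $\Xi=|X|+|Y|$. The function $z^0$ is smooth on $B_1\times B_1$ and has differential $D^0$ on the diagonal. Hence
\begin{equation}\label{dt}
dt=D^0+O(r\Xi),\qquad\Hess t=O(\Xi^2).
\end{equation}

The function $g(z,z)$ has differential $2g(z,D)$. Its Hessian is twice the index form of the Jacobi field $J$ with end values $X$ and $Y$. Let $J_0$ be the linear interpolation of $X$ and $Y$, and let $w=|z\wedge X|+|z\wedge Y|$. The Jacobi equation gives $|J-J_0|\lesssim|z|w$. The index form therefore equals
$$g(D,D)-\int_0^1 g(R(J,z)z,J_0)=g(D,D)+O(w^2).$$
Since $Q=g(z,z)-2\sigma z^0+\sigma^2$, one obtains
\begin{equation}\label{dQ}
dQ=2g(\zeta,D)+O(\sigma r\Xi),\qquad\Hess Q=2g(D,D)+O(w^2+\sigma\Xi^2).
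\end{equation}

Put $\xi=-dF-P'e^0$. By \eqref{symbol}, \eqref{dt}, \eqref{dQ} and $\sigma\le3\chi r$,
\begin{equation}\label{grad}
|\xi_y-\xi|+|\xi_x-d\varphi-\xi|\lesssim r\,(m+|P'|).
\end{equation}
Lemma \ref{two}(i) gives $s(\xi_y)\gtrsim1$, and $s(\xi)=s(-dF)-P'$. For small $r_0$ it follows that
\begin{equation}\label{sign}
m\gtrsim1\quad\text{at every contact point with }P'\ge0 .
\end{equation}

\begin{lemma}\label{contact}
Consider a contact point with $-m/\chi\le P'\le0$. Then $\xi$ is future timelike, and its slope satisfies $a\approx m+|P'|\gtrsim1$.
\begin{enumerate}[(i)]
\item For type (A) with $\beta\le\frac14$ one has $a/m\lesssim1+r|P''|$.
\item There is $\e_2>0$ with the following property. If $P''=0$, $a\le C_1m$ and $|d\varphi|\le\e_2a$, then
$$-\frac{r^2\omega''}{k\omega}\lesssim r+\frac{|d\varphi|+r|\nabla^2\varphi|}{a},$$
where the constant also depends on $C_1$.
\end{enumerate}
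\end{lemma}

\begin{proof}
The first assertion follows from \eqref{model}, \eqref{grad} and $s(\xi_y)\gtrsim1$. By \eqref{grad} and Lemma \ref{boost}(ii), the norms defined by $\xi$ and $\xi_y$ are equivalent. With $v=v(\xi)$ one has
\begin{equation}\label{tilt}
av^2=|\xi|\approx m/\chi=\rho r,\qquad\chi v^2\approx m/a\lesssim1 .
\end{equation}
Further $|\xi(\zeta)|=|-\iota mr-P't|\lesssim ar$ and $|Q|\lesssim\chi r^2\lesssim r^2/v^2$. Together with Lemma \ref{boost}(i) this gives
$$|\zeta|_\xi\approx r/v,\qquad|z|_\xi\lesssim r/v+\sigma v\lesssim r/v .$$

Let $X$ and $Y$ have bounded $\xi$-norm. Then $\Xi\lesssim v$, $w\lesssim r$ and $\sigma v^2\lesssim r$. So \eqref{dt} and \eqref{dQ} become
\begin{equation}\label{scaled}
\begin{aligned}
dt&=D^0+O(rv),&\Hess t&=O(v^2),\\
dQ&=2g(\zeta,D)+O(r^2/v),&\Hess Q&=2g(D,D)+O(r).
\end{aligned}
\end{equation}
The leading terms satisfy $|D^0|\lesssim v$, $|g(\zeta,D)|\lesssim r/v$ and $|g(D,D)|\lesssim1$. They enter the formula
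\begin{equation}\label{hess}
\begin{aligned}
\Hess W={}&-F_{QQ}\,dQ^2-2F_{Qt}\,dQ\,dt-(F_{tt}+P'')\,dt^2\\
&-F_Q\Hess Q-(F_t+P')\Hess t-\nabla^2\varphi(X,X).
\end{aligned}
\end{equation}

(i) If $\chi>\chi_0$, then $a/m\approx1/(\chi v^2)\lesssim1$. Otherwise sum \eqref{hess} over the pairs $(0,Y_i)$, where $(Y_i)$ is $\xi_y$-orthonormal. Since $|d_yQ|\approx r$, Lemma \ref{boost}(i) gives $\sum dQ^2\gtrsim r^2/v^2$. By \eqref{concave} the first term of the sum is
$$\gtrsim\rho/(\chi v^2)\approx\rho a/m .$$
By \eqref{symbol}, \eqref{tilt} and \eqref{scaled}, the other terms are $O(\rho+|P''|v^2)$. Moreover $v^2\approx\rho r/a\lesssim\rho r$. The claim follows from Lemma \ref{two}(ii).

(ii) Now $\chi v^2\approx1$. By \eqref{symbol}, the Hessian $F''$ of $F$ on $\R^n$ has $\xi$-norm $\lesssim\rho$. By \eqref{scaled} and \eqref{hess},
$$\Hess W(X,Y)=-F''(D,D)+O\big(r\rho+|\nabla^2\varphi|v^2\big).$$
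Put $\e=r+|d\varphi|/a$. By \eqref{grad}, both $\xi_x$ and $\xi_y$ lie within $O(\e a)$ of $\xi$. For small $\e_2$ they are therefore future timelike with slope $\approx a$.

Let $(E_i)$ be $\xi_x$-orthonormal with $E_1$ a multiple of $\zeta$. Let $\mathsf R$ be given by Lemma \ref{boost}(ii), for any $\theta$. Take $Y_i=\mathsf RE_i$, $X_1=-E_1$ and $X_i=E_i$ for $i\ge2$. In the $\xi$-norm, $D_1=2E_1+O(\e)$ and $D_i=O(\e)$ for $i\ge2$. Lemma \ref{two}(iii) yields
$$-F''(E_1,E_1)\lesssim\e\rho+|\nabla^2\varphi|\,\rho r/a .$$
The function $\chi$ is constant on rays, so $F''(\zeta,\zeta)=Fr^2\omega''/\omega$. Hence
$$-F''(E_1,E_1)\approx-\frac{r^2\omega''}{k\omega}\cdot\frac{mv^2}{r}\approx-\frac{r^2\omega''}{k\omega}\,\rho ,$$
and the claim follows.
\end{proof}

\begin{lemma}\label{cont}
The function $u$ is continuous on $B_{1/2}$, with a modulus of continuity which depends only on $H$, $p$ and the geometry.
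\end{lemma}

\begin{proof}
Let $x_1\in B_{1/2}$ and $0<\eta<1$. The data are chosen in the following order.
\begin{enumerate}[(1)]
\item Put $\varphi=16H\dist(\cdot,x_1)^2$.
\item Choose $\Lambda$ large in terms of $H$ and $r_0$, and put $t_1=\eta/\Lambda<r_0/2$.
\item Choose a smooth $P\ge-2\eta$ which equals $-\Lambda t$ for $t\le t_1$, and which equals $H$ for $t\ge r_0/2$.
\item Take $F$ of type (A), with $\beta\le\frac14$ small in terms of the previous data.
\item Choose $L$ large in terms of the previous data.
\end{enumerate}
None of the constants depends on $x_1$. It is claimed that for every $\sigma\in(0,r_0)$
\begin{equation}\label{claim}
u_+(x)-u_-(y)-F-P(t)-\varphi(x)\le2\eta
\end{equation}
on the compact set $\{\dist(x,x_1)\le\frac14,\ r\le r_0\}$.

The inequality holds if $\dist(x,x_1)=\frac14$, since then $\varphi=H$. If $r=r_0$, then either $t\ge r_0/2$ and $P=H$, or $\chi\ge\frac14$ and $F\ge H$ by the choice of $L$. So if \eqref{claim} fails, its left hand side has an interior maximum larger than $2\eta$.

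At this maximum $F\le H$ and $u_+(x)>u_-(y)$. By \eqref{mono}, $z$ is not future timelike. Therefore
$$\chi r=|z-\sigma e_0|-\sqrt2\,z^0+\sqrt2\,\sigma\ge(\sqrt2-1)\sigma>\sigma/3 ,$$
and $(x,y)$ is a contact point. Moreover
$$m/\chi=2\beta Lr^{\beta-1}\chi^{2\beta-1}\gtrsim\beta L ,$$
so $m/\chi\ge\max|P'|$ by the choice of $L$.

Suppose first that $t\ge t_1$. Then $m\le2\beta H/t_1$. For small $\beta$, \eqref{sign} forces $P'<0$. Lemma \ref{contact}(i) now gives
$$1\lesssim a\lesssim\frac{\beta H}{t_1}\,(1+\max|P''|),$$
which is false for small $\beta$.

Hence $t<t_1$, so $P'=-\Lambda$ and $P''=0$. Lemma \ref{contact} gives $a\gtrsim\Lambda$, and part (i) gives $a\le C_1m$ with $C_1$ independent of all choices. For large $\Lambda$ part (ii) applies and yields
$$\tfrac14\le\tfrac{1-\beta}{2}\lesssim r_0+H/\Lambda .$$
This is false for small $r_0$ and large $\Lambda$, and \eqref{claim} follows.

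Put $x=x_1$ and let $\sigma\to0$. Then
$$u_+(x_1)-u_-(y)\le2\eta+C_\eta|z|^\beta\qquad\text{for }|z|<r_0 .$$
Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lip}
The function $u$ is Lipschitz on $B_{1/16}$, with a constant which depends only on $H$, $p$ and the geometry.
\end{lemma}

\begin{proof}
In this proof constants may depend on $H$. Take $\sigma=0$ and $P=0$. The following argument is applied twice.

Let $\varpi$ be a nondecreasing modulus with $|u(x)-u(y)|\le\varpi(r)$ on the region considered. For a small $r_1\le r_0$ put $\varphi=64\,\varpi(r_1)\dist(\cdot,x_1)^2$. Consider the function
$$u(x)-u(y)-F-\varphi(x)\qquad\text{on }\{\dist(x,x_1)\le\tfrac18,\ r\le r_1\}.$$
It is nonpositive if $\dist(x,x_1)=\frac18$. It is also nonpositive if $r=0$ or $\chi\le0$, because $u$ is continuous and causal.

Let $r=r_1$ and $0<\chi\le\chi_1$. Then $y$ lies within $O(\chi_1r_1)$ of a point $y'\in J^+(x)$ with $\tau(y')-\tau(x)\gtrsim r_1$. Since $u-\tau$ is causal, $u(y)\ge u(x)$ if $\chi_1$ is small in terms of $\varpi$ and $r_1$. For $r=r_1$ and $\chi\ge\chi_1$ one has $F\ge H$ if $L$ is large.

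So a positive maximum is attained at a contact point. There $a\approx m\gtrsim1$ and $\varphi(x)\le\varpi(r)$, whence $|d\varphi|^2\lesssim\varpi(r_1)\varpi(r)$. For small $r_1$, Lemma \ref{contact}(ii) gives
\begin{equation}\label{final}
-\frac{r^2\omega''}{k\omega}\lesssim r+\sqrt{\varpi(r)} .
\end{equation}

First let $x_1\in B_{1/4}$, let $\varpi$ come from Lemma \ref{cont}, and take type (A) with $\beta=\frac12$. The left hand side of \eqref{final} equals $\frac14$, so \eqref{final} is impossible for small $r_1$. Hence $u(x_1)-u(y)\le F\lesssim L\sqrt r$. Thus $u$ is $\frac12$-H\"older continuous on $B_{1/4}$.

Next let $x_1\in B_{1/16}$, let $\varpi(r)=C\sqrt r$, and take type (B). Now \eqref{final} reads $r^{1/8}\lesssim r^{1/4}$, which is again impossible for small $r_1$. Hence $u(x_1)-u(y)\le F\lesssim Lr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lip}, on $B_{1/16}$ the differential $du$ takes its values in
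$$\{\xi\mid\xi-d\tau\text{ is future causal},\ |\xi|\le C\}.$$
This is a fiberwise convex and compact set of timelike covectors. Hence $u+\e\eta$ is causal for every test function $\eta$ and all small $|\e|$. So $u$ is a weak solution of $\Div\jj(du)=0$.

The equation is smooth and uniformly elliptic on the above set. A Lipschitz weak solution of such an equation is smooth, by the De Giorgi--Nash theorem and the Schauder estimates. For $\Box_p$ this step is carried out in \cite[Section 3]{ohanyan}.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

By \cite{BSa} there are temporal functions $\tau_0,\tau_1$ with $\Sigma_i=\tau_i^{-1}(0)$. The function $\tau_0/(\tau_0-\tau_1)$ is temporal near the compact set $N$. It equals $0$ on $\Sigma_0$ and $1$ on $\Sigma_1$. Use it as $\tau$.

Let $\mathcal A$ be the convex set of causal functions on $M$ which equal $0$ on $I^-(\Sigma_0)$ and $1$ on $I^+(\Sigma_1)$. Put $E(u)=\int_N\Phi(du)$.

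\begin{lemma}
The functional $E$ attains a finite maximum on $\mathcal A$.
\end{lemma}

\begin{proof}
Integration along the flow lines of $\nabla\tau$ shows that $\mathcal A$ is bounded in $BV$ near $N$. Since $\Phi(\xi)\le\e|\xi|+C_\e$ for every $\e>0$, and since $E(\tau)$ is finite, the supremum is finite.

A maximizing sequence has a subsequence which converges in $L^1$ and almost everywhere to some $u\in\mathcal A$. By Koml\'os' theorem \cite{komlos}, a bounded sequence in $L^1$ has a subsequence whose arithmetic means converge almost everywhere. Passing to such means gives a sequence $u_j\to u$ with $du_j\to\xi$ almost everywhere. It is still maximizing, by concavity.

Test $Du_j$ with compactly supported future causal fields and apply Fatou's lemma. This shows that $Du-\xi\,\mathrm{vol}$ is future causal. Hence $\Phi(du)\ge\Phi(\xi)$ almost everywhere. Fatou's lemma applied to $\e|du_j|+C_\e-\Phi(du_j)$ gives $\int\Phi(\xi)\ge\sup E-C\e$ for all $\e>0$.
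\end{proof}

Let $u$ realize the maximum. It is a maximizer in the interior of $N$. For large $\Gamma$ the functions
$$\psi_-=\frac{e^{\Gamma\tau}-1}{e^\Gamma-1},\qquad\psi_+=\frac{1-e^{-\Gamma\tau}}{1-e^{-\Gamma}}$$
satisfy $\Box_p\psi_->0>\Box_p\psi_+$ on $N$. Extended by $0$ and $1$, they are Lipschitz elements of $\mathcal A$.

The function $f=\max(u-\psi_+,0)$ is supported in $N$, and $D^sf$ is future causal. The computation in the proof of Lemma \ref{visc} therefore gives
$$0\le E(u)-E(\min(u,\psi_+))\le\int_Nf\,\Box_p\psi_+ ,$$
so $f=0$ almost everywhere. The same argument applies to $\psi_-$. Thus
\begin{equation}\label{barrier}
\psi_-\le u_-\le u_+\le\psi_+ .
\end{equation}

A causal curve in $N$ which meets $\partial N$ starts on $\Sigma_0$ or ends on $\Sigma_1$. By \eqref{barrier} it satisfies $u_-(y)-u_+(x)\ge c_0t$, where $t=\tau(y)-\tau(x)$ and $c_0>0$ is fixed. Apply Lemma \ref{alt} with $\K=N$, $\varphi=0$, $T=\infty$ and $K=C_0+1$. Choose $\lambda>0$ so small that $\lambda\vartheta(t)\le c_0t$ on $[0,1]$. Then none of (a), (b), (c) can occur for a curve with $Z<0$. Hence $u-\lambda\tau$ is causal in the interior of $N$.

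Let $x_0$ be an interior point and $R=\min\{R_0,\frac12\dist(x_0,\partial N)\}$. By \eqref{barrier} the oscillation of $u$ on $B_R(x_0)$ is at most $CR$, with $C$ independent of $x_0$. Theorem \ref{thm2} shows that $u$ is a smooth solution in the interior of $N$, with bounded differential.

So $u$ is Lipschitz on $N$, and $du$ stays in a fiberwise convex compact set of timelike covectors. The equation is uniformly elliptic on this set, and $u$ is constant on each of the smooth boundary hypersurfaces. The boundary regularity theory for quasilinear equations in divergence form \cite[Chapter 4]{LU} gives $u\in C^\infty(N)$. By continuity $du$ is timelike up to the boundary.

Finally let $u'$ be a second solution. Integration by parts gives
$$\int_N(du-du')\big(\jj(du)-\jj(du')\big)=0 .$$
Since $\Phi$ is strictly concave on the timelike cone, $du=du'$. The boundary values then give $u=u'$.\qed

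\end{document}
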